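\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^2_+}
\newcommand{\wL}{\omega_L}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}_1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\quad}

\title[Two Lamb dipoles approaching head-on]{A short proof of stability for two Lamb dipoles approaching head-on}
\author{Claude}
\date{Autonomous unpublished manuscript}

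\begin{document}
\begin{abstract}
Min proved that two mirror-symmetric Lamb dipoles moving toward each other under the two-dimensional Euler flow keep their shape, up to an error $\varepsilon$, until their distance is of order $\varepsilon^{-1/2}$. The admissible perturbations have size $O(\varepsilon^2)$, whatever the initial distance. We give a short, self-contained proof of this theorem. It uses neither the variational characterization of the dipole nor the compactness of maximizing sequences. The center of the dipole is defined by a differential equation with a relaxation term, so that the speed estimate holds by construction. A single bounded-kernel estimate controls both the Lyapunov functional and the error in the center, and coercivity is reduced to two numerical bounds on zeros of Bessel functions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and setting}
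The Lamb dipole is an explicit pair of counter-rotating vortices that translates rigidly in a planar ideal fluid \cite{Lam}. One dipole is orbitally stable \cite{AC,ACJ,LSZ}, and so are configurations of dipoles that drift apart \cite{CJY,AJY}. When two dipoles approach each other, their interaction grows, and the energy and impulse of each one are not conserved. Min \cite[Thm.~1]{Min} nevertheless proved stability of the mirror-symmetric approach, uniformly in the initial distance and down to a distance of optimal order.

That proof rests on a global quadratic stability inequality for the two-parameter family of rescaled dipoles. The inequality is deduced from three substantial results: the sharp energy inequality and the compactness theorem of \cite{ACJ}, and the coercivity estimate of \cite{LSZ}. We show that the theorem can be proved directly, in a few pages, near one fixed profile. We take from the literature only Yudovich theory, the spectral theorem for compact operators, and classical facts about Bessel functions.

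Let $\Rp=\{x_2>0\}$ and $Q=\{x_1>0,\ x_2>0\}$. Write $\G$ for the inverse of $-\Delta$ on $\Rp$ with Dirichlet condition, and put $\nabla^\perp=(\partial_2,-\partial_1)$ and $K_+=\nabla^\perp\G$. The Euler equations are
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K_+[\omega],\qquad \omega|_{t=0}=\omega_0 .
\end{equation}
Let $\Hc$ be the set of $\omega_0\in(L^1\cap L^\infty)(\Rp)$ that are odd in $x_1$, nonpositive on $Q$, and satisfy $|x|\omega_0\in L^1$. For $\omega_0\in\Hc$, let $\omega$ be the global Yudovich solution of \eqref{euler}. It is determined by
\[
\rho(t):=-\omega(t)\mathbf 1_Q\geq0,\qquad \rho_0:=\rho(0).
\]

\subsection{Main result}
Let $J_n$ be the Bessel function of order $n$, and let $c_L$ be the first positive zero of $J_1$. In polar coordinates on $\Rp$, the Lamb dipole is
\[
\wL:=-\frac{2c_L}{J_0(c_L)}J_1(c_Lr)\sin\theta\,\mathbf 1_{\{r<1\}}.
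\]
With $u_L:=K_+[\wL]$, define
\[
\alpha(s):=\frac1{\|\wL\|_{L^1}}\int_{\Rp}\wL(y)\,u_{L,1}(y+2s\e)\,dy\qquad(s\geq1).
\]
Perturbations are measured in the norm $\|f\|_X:=\|f\|_{L^1}+\|f\|_{L^2}+\|x_2f\|_{L^1}$.

\begin{mainthm}[Min]\label{main}
There are absolute constants $c_0,c_\delta,C_{\mathrm{spd}},C_R>0$ with the following property. Given $A>0$ and $0<\varepsilon\leq c_0(A+\|\wL\|_{L^\infty})^{-1/2}$, put $\delta:=c_\delta\varepsilon^2$ and $R_0:=C_R\varepsilon^{-1/2}$. Let $d>6$, and let $\omega_0\in\Hc$ satisfy
\[
\|\rho_0\|_{L^\infty}\leq A,\qquad \supp\rho_0\subset\{x_1\geq d-2\},\qquad \|\rho_0-\wL(\cdot-d\e)\|_X\leq\delta .
\]
Put
\[
\tau_*:=\max\Bigl\{6,\ 3+\bigl((d-3)^{-2}+R_0^{-2}\bigr)^{-1/2}\Bigr\}\in[6,d).
\]
Then $\tau_*<R_0+3$, and there are $T_*>0$ and $\tau\in C^1([0,T_*])$ such that $\tau(0)=d$, $\tau(T_*)=\tau_*$, and, on $[0,T_*]$,
\begin{enumerate}
\item[(i)] $\|\rho(t)-\wL(\cdot-\tau(t)\e)\|_X\leq\varepsilon$;
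\item[(ii)] $\supp\rho(t)\subset\{x_1\geq\tau(t)-2\}$;
\item[(iii)] $|\dot\tau(t)+1-\alpha(\tau(t))|\leq C_{\mathrm{spd}}\varepsilon$ and $-\frac{144}{143}\leq\dot\tau(t)\leq-\frac{142}{143}$.
\end{enumerate}
The final time satisfies $\frac{143}{144}(d-\tau_*)\leq T_*\leq\frac{143}{142}(d-\tau_*)$.
\end{mainthm}

\begin{remark}[Comparison with the original statement]
This is \cite[Thm.~1]{Min}, except that (ii) is stated there with $\tau(t)-3$. Our proof also gives \cite[Cor.~2]{Min} and allows a logarithmic dependence on $A$ (see Remark~\ref{extensions}). No constant comes from an argument by contradiction, so all of them can be computed. We do not treat the other results of \cite{Min}, such as those on the long-time behavior.
\end{remark}

\subsection{Related work}
\emph{Approaching dipoles.}
We keep three ideas of \cite{Min}. The changes of energy and impulse cancel at leading order, and Lemma~\ref{evolution} is the counterpart of \cite[Prop.~1.8]{Min}. The support is confined by a barrier that moves with the dipole. Conservation of mass turns an $L^2$ bound into an $L^1$ bound.

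\emph{Coercivity.}
The functional $F$ below, its expansion with a nonnegative linear term outside the dipole, and the correction by the squared impulse are due to Li, Song, and Zhou \cite{LSZ}, who follow the method of Weinstein \cite{We}. A related coercivity estimate appears in \cite{AJQZ}. Chen and Zhang \cite[Sec.~3]{CZ} restrict the same quadratic form to disks, analyze it with Bessel functions, and prove stability with explicit constants for a smooth dipole near $\wL$. The spectrum of the logarithmic potential on a disk is classical \cite{AKL}. Section~\ref{sec:coercive} is a short variant of these arguments, adapted to bounded vorticity.

\emph{Modulation and symmetrization.}
In \cite{JYZ,LSZ,Min}, the center is obtained from the implicit function theorem. We adapt the relaxation equation that Stannat \cite{St} and Kr\"uger and Stannat \cite{KS} use for the phase of a traveling front. Symmetrization of the Biot--Savart kernel goes back to Delort \cite{De} and Schochet \cite{Sch}; in \cite{Min}, it is applied to one of several error terms.

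\subsection{Notation}
Norms and the pairing $\langle f,g\rangle=\int fg\,dx$ are taken over $\Rp$. We write $\e=(1,0)$, $B_R=\{x\in\Rp:|x|<R\}$, $\bar y=(y_1,-y_2)$, $\widetilde f(x)=f(-x_1,x_2)$, and
\[
[f]:=\sup_{x}\int_{\Rp}\frac{|f(y)|}{|x-y|}\,dy .
\]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,5/4]$ and $0$ on $[2,\infty)$, and set
\[
\phi(x):=x_1x_2\,\chi(|x|),\qquad\text{so that }|\phi|\leq2x_2\text{ on }\Rp .
\]
Absolute constants, including $C$ and the constants implied by $\lesssim$, depend only on $\chi$.

\subsection{Key ingredients of the proof}
For $\rho\in X\cap L^\infty$ and a bounded vector field $b$, define
\[
F[\rho]:=\frac{\|\rho\|_{L^2}^2}{2c_L^2}-\frac12\langle\rho,\G\rho\rangle+\langle x_2,\rho\rangle,
\qquad
N_b[\rho]:=\bigl\langle\rho,\ b\cdot\nabla(x_2-\G\rho)\bigr\rangle .
\]
Both are unchanged when $\rho$ and $b$ are translated horizontally.

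\emph{Quadratic stability.}
We need only the following local estimate.

\begin{proposition}\label{coercive}
There are absolute constants $\sigma,\gamma,C>0$ such that every $f\in X\cap L^\infty$ with $\wL+f\geq0$ and $\|f\|_X+[f]\leq\sigma$ satisfies
\[
\gamma\|f\|_X^2\leq F[\wL+f]-F[\wL]+C\bigl(\langle1,f\rangle^2+\langle x_2,f\rangle^2+\langle\phi,f\rangle^2\bigr).
\]
\end{proposition}

We prove it by splitting $f$ at radius $5/4$. Inside, there is still a spectral gap. Outside, the linear term of $F$ controls the impulse of $f$ and absorbs every error.

\emph{The first variation.}
When $\rho$ is transported by a divergence-free field $b$, the functional $F$ changes at the rate $N_b[\rho]$. This rate vanishes at $\wL$, and near $\wL$ it is bounded in terms of the strain of $b$ alone.

\begin{proposition}\label{variation}
Let $\Omega:=\{x_1\geq-3,\ x_2\geq0\}$. Let $b$ be a bounded, Lipschitz, divergence-free vector field on $\Omega$ with $b_2=0$ on $\{x_2=0\}$. If $f\in X\cap L^\infty$ is supported in $\Omega$ and $\|f\|_X\leq1$, then
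\[
|N_b[\wL+f]|\lesssim\Lip(b)\,\|f\|_X .
\]
\end{proposition}

\emph{The center of the dipole.}
We let $\tau$ solve $\dot\tau=-1+\alpha(\tau)+\eta^{-1}\langle\phi,f\rangle$, where $f$ is the perturbation in the moving frame and $\eta$ is a small constant. Then (iii) follows at once from (i). The last term drives $\langle\phi,f\rangle$ toward zero, and the approximate orthogonality it produces suffices for Proposition~\ref{coercive}. Proposition~\ref{variation} is used twice: with the velocity of the mirror dipole to control $F$, and with $b=\nabla^\perp\phi$ to control $\langle\phi,f\rangle$.

Section~\ref{sec:prelim} contains the basic formulas and the proof of Proposition~\ref{variation}. Proposition~\ref{coercive} is proved in Section~\ref{sec:coercive}, and Theorem~\ref{main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Green function}
The kernel of $\G$ is $G(x,y)=\frac1{2\pi}\log\frac{|x-\bar y|}{|x-y|}$. For $f\in X\cap L^\infty$, the function $\G f$ is $C^1$ up to $\{x_2=0\}$ and vanishes there. Also $\langle f,\G f\rangle\geq0$, by integration by parts for compactly supported $f$ and by dominated convergence in general. Viewing points as complex numbers and differentiating $G$, we get
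\begin{equation}\label{BS}
K_+[f]_1(x)-iK_+[f]_2(x)=\frac1\pi\int_{\Rp}\frac{y_2f(y)}{(x-y)(x-\bar y)}\,dy .
\end{equation}
Since $|x-\bar y|\geq y_2$, we have $|\nabla_xG(x,y)|\leq(\pi|x-y|)^{-1}$. Hence
\begin{equation}\label{sup}
|K_+[f]|\leq[f],\qquad |\G f|\leq[f]\,x_2,\qquad [f]\lesssim\|f\|_{L^1}+\|f\|_{L^3},
\end{equation}
where the last bound is H\"older's inequality on $\{|x-y|<1\}$. If $f$ is supported in $\{x_1\geq s/2\}$ with $s>0$, then \eqref{BS} and its complex derivative give
\begin{equation}\label{far}
|K_+[\widetilde f]|\leq\frac{\|x_2f\|_{L^1}}{\pi s^2},\qquad
\Lip\bigl(K_+[\widetilde f]\bigr)\leq\frac{2\|x_2f\|_{L^1}}{\pi s^3}
\qquad\text{on }\{x_1\geq s/2\}.
\end{equation}

For a bounded field $b$ and $\rho\in X\cap L^\infty$, exchanging $x$ and $y$ yields
\begin{equation}\label{sym}
\langle\rho,b\cdot\nabla\G\rho\rangle=\frac12\iint\rho(x)\rho(y)k_b(x,y)\,dx\,dy,
\end{equation}
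where $k_b(x,y):=b(x)\cdot\nabla_xG(x,y)+b(y)\cdot\nabla_yG(x,y)$. Explicitly,
\begin{equation}\label{kernel}
2\pi k_b(x,y)=\frac{(x-\bar y)\cdot\bigl(b(x)-\overline{b(y)}\bigr)}{|x-\bar y|^2}-\frac{(x-y)\cdot\bigl(b(x)-b(y)\bigr)}{|x-y|^2}.
\end{equation}

\subsection{The Lamb dipole}
Let $j_n$ be the first positive zero of $J_n$. We use the classical facts \cite{Wat}
\begin{equation}\label{bessel}
(s^nJ_n(s))'=s^nJ_{n-1}(s),\qquad c_L=j_1<4,\qquad 5<j_2<j_3<\cdots .
\end{equation}
(Numerically, $j_1=3.83\ldots$ and $j_2=5.13\ldots$.) The function $\wL$ is nonnegative, Lipschitz, even in $x_1$, and zero on $\partial B_1$. Its stream function is
\begin{equation}\label{stream}
\G\wL=x_2+c_L^{-2}\wL-g_L,\qquad g_L:=x_2\max\{1-|x|^{-2},0\}.
\end{equation}
Indeed, the right-hand side is $C^1$ across $r=1$ because $J_1'(c_L)=J_0(c_L)$. Its Laplacian is $-\wL$, and it vanishes on $\{x_2=0\}$ and at infinity. Consequently, in complex notation,
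\begin{equation}\label{exterior}
u_{L,1}(x)-iu_{L,2}(x)=x^{-2}\qquad(|x|\geq1).
\end{equation}
Comparing \eqref{exterior} with \eqref{BS} as $|x|\to\infty$ gives $\langle x_2,\wL\rangle=\pi$. In particular,
\begin{equation}\label{moments}
\|\wL\|_{L^\infty}\geq1,\qquad \langle\partial_1\phi,\wL\rangle=\pi,\qquad \langle\phi,\wL\rangle=0,
\end{equation}
the last by parity. Finally, \eqref{stream} gives, for $f\in X\cap L^\infty$,
\begin{equation}\label{expansion}
F[\wL+f]-F[\wL]=\langle g_L,f\rangle+\frac{\|f\|_{L^2}^2}{2c_L^2}-\frac12\langle f,\G f\rangle .
\end{equation}

\begin{lemma}\label{alpha}
The function $\alpha$ is smooth on $(1,\infty)$. For $s\geq6$ and $x\in B_2$,
\[
0\leq\alpha(s)\leq\frac1{4s^2},\qquad |u_L(x+2s\e)-\alpha(s)\e|\lesssim s^{-3}.
\]
\end{lemma}

\begin{proof}
Smoothness is clear from \eqref{exterior}. For $0<r<1$,
\[
\frac12\int_0^\pi\operatorname{Re}\,(2s+re^{i\theta})^{-2}\sin\theta\,d\theta
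=\frac1{4s^2}\Bigl(1-\sum_{k\geq1}\frac{(r/2s)^{2k}}{2k-1}\Bigr),
\]
by expansion in powers of $r/2s$, since $\frac12\int_0^\pi\cos n\theta\sin\theta\,d\theta$ equals $(1-n^2)^{-1}$ for even $n$ and $0$ for odd $n$. By \eqref{exterior}, $\alpha(s)$ is the average of this expression with the positive weight $rJ_1(c_Lr)$. This proves the first claim and shows that $\alpha(s)=(2s)^{-2}+O(s^{-4})$. The second claim follows because $(2s+x)^{-2}=(2s)^{-2}+O(s^{-3})$ for $|x|\leq2$.
\end{proof}

\subsection{The flow map}
Let $\omega_0\in\Hc$. By Yudovich theory \cite{Yud,MB}, $u$ is bounded and continuous in $(t,x)$, its flow $\Phi_t$ consists of area-preserving homeomorphisms, and $\omega(t)=\omega_0\circ\Phi_t^{-1}$. By symmetry, $\Phi_t$ preserves $\overline Q$. Thus
\[
\rho(t)=\rho_0\circ\Phi_t^{-1},\qquad \supp\rho(t)=\Phi_t(\supp\rho_0),
\]
and all $L^p$ norms of $\rho(t)$ are conserved. Since $u$ is bounded, $\inf\{x_1:x\in\supp\rho(t)\}$ is continuous in $t$. The map $t\mapsto\rho(t)$ is continuous in $X$, as one sees by approximating $\rho_0$ with continuous compactly supported functions. For $\varphi=x_2$ or $\varphi\in C_c^\infty(\R^2)$, differentiation of $\langle\varphi,\rho(t)\rangle=\langle\varphi\circ\Phi_t,\rho_0\rangle$ gives
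\begin{equation}\label{transport}
\frac d{dt}\langle\varphi,\rho\rangle=\langle\rho,u\cdot\nabla\varphi\rangle .
\end{equation}
As $\omega=-\rho+\widetilde\rho$, the velocity splits as
\begin{equation}\label{split}
u=-\nabla^\perp\G\rho+v,\qquad v:=K_+[\widetilde\rho].
\end{equation}
Only the mirror velocity $v$ changes the impulse and the functional $F$.

\begin{lemma}\label{evolution}
The functions $\langle x_2,\rho(t)\rangle$ and $F[\rho(t)]$ are locally absolutely continuous, and
\[
\frac d{dt}\langle x_2,\rho\rangle=\langle\rho,v_2\rangle,\qquad \frac d{dt}F[\rho]=N_v[\rho]\qquad\text{for almost every }t.
\]
\end{lemma}

\begin{proof}
Since $k_{\e}=0$, \eqref{sym} gives $\langle\rho,\partial_1\G\rho\rangle=0$. The first identity now follows from \eqref{transport} and \eqref{split}. Next,
\[
\langle\rho,\G\rho\rangle=\iint\rho_0(x)\rho_0(y)\,G(\Phi_tx,\Phi_ty)\,dx\,dy,
\qquad \frac d{dt}G(\Phi_tx,\Phi_ty)=k_u(\Phi_tx,\Phi_ty)\quad(x\neq y).
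\]
The integral $\iint\rho(x)\rho(y)|k_u(x,y)|\,dx\,dy\leq\|u\|_{L^\infty}\|\rho\|_{L^1}[\rho]$ is bounded in time. Hence Fubini's theorem and \eqref{sym} give
\[
\frac d{dt}\,\frac12\langle\rho,\G\rho\rangle=\langle\rho,u\cdot\nabla\G\rho\rangle=\langle\rho,v\cdot\nabla\G\rho\rangle .
\]
As $\|\rho\|_{L^2}$ is constant, the second identity follows.
\end{proof}

\subsection{The first variation}
\begin{proof}[Proof of Proposition~\ref{variation}]
By \eqref{stream}, $x_2-\G\wL=-c_L^{-2}\wL$ on $B_1$. Since $b$ is divergence-free and $\wL$ vanishes on $\partial B_1$,
\[
N_b[\wL]=-\frac1{2c_L^2}\int_{B_1}b\cdot\nabla(\wL^2)\,dx=0 .
\]
Let $L:=\Lip(b)$. Because $b_2=0$ on $\{x_2=0\}$, we have $|b_2|\leq Lx_2$, and the extension $b(\bar y):=\overline{b(y)}$ is $L$-Lipschitz on $\{x_1\geq-3\}$. Thus \eqref{kernel} gives $|k_b|\leq L/\pi$ on $\Omega\times\Omega$. By \eqref{sym},
\[
N_b[\wL+f]-N_b[\wL]=\langle f,b_2\rangle-\frac12\iint f(x)\,(2\wL+f)(y)\,k_b(x,y)\,dx\,dy .
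\]
The right-hand side is at most $L\|x_2f\|_{L^1}+L\|f\|_{L^1}(2\|\wL\|_{L^1}+1)$ in absolute value.
\end{proof}

\section{Quadratic stability of the Lamb dipole}\label{sec:coercive}
Throughout this section, $R:=5/4$.

\subsection{A spectral bound}
\begin{lemma}\label{spectral}
Every $h\in L^2(B_R)$, extended by zero, satisfies
\[
\langle h,\G h\rangle\leq\frac1{16}\|h\|_{L^2}^2+C\|h\|_{L^2}\bigl(|\langle x_2,h\rangle|+|\langle x_1x_2,h\rangle|\bigr).
\]
\end{lemma}

\begin{proof}
Since $\sup_{x\in B_R}\|G(x,\cdot)\|_{L^2(B_R)}<\infty$, the operator $Sh:=(\G h)|_{B_R}$ is compact and self-adjoint on $L^2(B_R)$, and each $Sh$ is bounded. Let $\Pi$ be the orthogonal projection of $L^2(B_R)$ onto $\{x_2,x_1x_2\}^\perp$. Then $\|h-\Pi h\|_{L^2}\lesssim|\langle x_2,h\rangle|+|\langle x_1x_2,h\rangle|$. It therefore suffices to show that every positive eigenvalue $\lambda^{-2}$ of $\Pi S\Pi$ has $\lambda>4$.

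The space $L^2(B_R)$ is the orthogonal sum of the angular modes $V_n=\{a(r)\sin n\theta\}$, $n\geq1$. The operator $\G$ preserves angular modes, because $\G h$ is the logarithmic potential of the odd extension of $h$. So does $\Pi$, because $x_2\in V_1$ and $x_1x_2\in V_2$. Hence we may choose an eigenfunction $h$ in one $V_n$.

On $B_R$, the difference $\G h-\lambda^{-2}h$ is a multiple of $r^n\sin n\theta$, and it is zero if $n\geq3$. Thus $h$ is bounded and solves $-\Delta h=\lambda^2h$. Up to a constant factor, $h=J_n(\lambda r)\sin n\theta$.

If $n\leq2$, then $h$ is orthogonal to $r^n\sin n\theta$, and \eqref{bessel} gives
\[
0=\int_0^Rr^{n+1}J_n(\lambda r)\,dr=\lambda^{-1}R^{n+1}J_{n+1}(\lambda R).
\]
If $n\geq3$, then $\G h$ equals $\lambda^{-2}h$ in $B_R$. Outside $B_R$ it is harmonic and decays, so it is a multiple of $r^{-n}\sin n\theta$. Since $\G h\in C^1$, we have $\partial_r(r^n\G h)=0$ at $r=R$, and \eqref{bessel} gives $J_{n-1}(\lambda R)=0$.

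In both cases $\lambda R$ is a positive zero of some $J_m$ with $m\geq2$. Hence $\lambda R\geq j_2>5$, that is, $\lambda>4$.
\end{proof}

\subsection{Proof of the quadratic stability estimate}
\begin{proof}[Proof of Proposition~\ref{coercive}]
Set
\[
h:=f\mathbf 1_{B_R},\qquad k:=f-h,\qquad \mu:=\langle x_2,k\rangle,\qquad m:=|\langle x_2,f\rangle|+|\langle\phi,f\rangle| .
\]
Outside $B_1$ we have $f\geq0$, so $k\geq0$. The function $g_L\geq0$ vanishes on $B_1$ and is at least $x_2/3$ outside $B_R$. Together with \eqref{sup}, this gives
\[
\langle g_L,f\rangle\geq\frac\mu3,\qquad
\langle f,\G f\rangle-\langle h,\G h\rangle=\langle k,\G(f+h)\rangle\leq2\sigma\mu .
\]
Since $\phi=x_1x_2$ on $B_R$ and $|\phi|\leq2x_2$, we also have $|\langle x_2,h\rangle|+|\langle x_1x_2,h\rangle|\leq m+3\mu$. Insert these bounds and Lemma~\ref{spectral} into \eqref{expansion}. Using $\|h\|_{L^2}\leq\|f\|_{L^2}\leq\sigma$, we obtain
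\[
2\bigl(F[\wL+f]-F[\wL]\bigr)\geq\Bigl(\frac1{c_L^2}-\frac1{16}\Bigr)\|f\|_{L^2}^2-Cm\|f\|_{L^2}+\Bigl(\frac23-C\sigma\Bigr)\mu .
\]
The first coefficient is positive because $c_L<4$. Choose $\sigma$ so that the last one is also positive. By Young's inequality, there is an absolute $\gamma_1>0$ with
\[
\gamma_1\|f\|_{L^2}^2\leq F[\wL+f]-F[\wL]+Cm^2 .
\]
Finally, the negative part $f_-$ vanishes outside $B_1$, so
\[
\|f\|_{L^1}+\|x_2f\|_{L^1}=\langle1+x_2,f\rangle+2\langle1+x_2,f_-\rangle
\leq|\langle1,f\rangle|+|\langle x_2,f\rangle|+C\|f\|_{L^2}.
\]
The last two inequalities prove the proposition.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Let $\eta\in(0,1/4)$ be a small absolute constant, to be fixed in Step~5. The constants $C$ and those implied by $\lesssim$ do not depend on $\eta$. Take
\[
c_0=c_\delta=\eta^2,\qquad C_R=\eta^{-1},\qquad C_{\mathrm{spd}}=2\eta^{-1}.
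\]
Then $\varepsilon\leq\eta^2$ by \eqref{moments}. Also $R_0>3$, so that $\tau_*<R_0+3$.

\step{Step 1. The center.}
The function $P(t,s):=\langle\phi(\cdot-s\e),\rho(t)\rangle$ is $C^1$, and $P$ and $\partial_sP$ are bounded. Let $\tau$ solve
\begin{equation}\label{ode}
\dot\tau=-1+\alpha(\tau)+\eta^{-1}P(t,\tau),\qquad \tau(0)=d .
\end{equation}
The right-hand side is bounded for $\tau\geq6$, so the solution exists up to the first time $T_*\in(0,\infty]$ at which $\tau=\tau_*$. In the moving frame, set
\[
\varrho(t,x):=\rho(t,x+\tau(t)\e),\qquad f:=\varrho-\wL,\qquad V(t,x):=v(t,x+\tau(t)\e).
\]
By \eqref{moments}, $p(t):=P(t,\tau(t))$ equals $\langle\phi,f(t)\rangle$. Since $0\leq g_L\leq x_2$ and $\|f(0)\|_X\leq\eta^2\varepsilon^2$,
\begin{equation}\label{initial}
\|f(0)\|_X\leq\eta\varepsilon,\qquad \langle g_L,f(0)\rangle\leq\eta^2\varepsilon^2 .
\end{equation}

Let $T\leq T_*$ be finite, and assume that on $[0,T]$
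\begin{equation}\label{boot}
\|f(t)\|_X\leq\varepsilon,\qquad \supp\varrho(t)\subset\Omega=\{x_1\geq-3,\ x_2\geq0\}.
\end{equation}
In Steps 2--5 we work on $[0,T]$ and improve both assumptions.

\step{Step 2. Bounds on the velocities.}
Since $|p|\leq2\varepsilon$, equation \eqref{ode} gives $|\dot\tau+1-\alpha(\tau)|\leq2\varepsilon/\eta\leq2\eta$. By Lemma~\ref{alpha}, $0\leq\alpha(\tau)\leq1/144$. Hence, if $2\eta\leq\frac1{143}-\frac1{144}$,
\begin{equation}\label{speed}
|\dot\tau+1-\alpha(\tau)|\leq C_{\mathrm{spd}}\varepsilon,\qquad |\dot\tau+1|\leq\frac1{143}.
\end{equation}
In particular $-\dot\tau\geq1/2$, and the definition of $\tau_*$ gives
\begin{equation}\label{integral}
\int_0^T\tau^{-3}\,dt\leq2\int_{\tau_*}^d\frac{ds}{(s-3)^3}=(\tau_*-3)^{-2}-(d-3)^{-2}\leq R_0^{-2}=\eta^2\varepsilon .
\end{equation}
Next, $\|f\|_{L^3}^3\leq\|f\|_{L^\infty}\|f\|_{L^2}^2\leq(A+\|\wL\|_{L^\infty})\varepsilon^2\leq\eta^4$, so \eqref{sup} gives
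\begin{equation}\label{small}
[f]\lesssim\eta .
\end{equation}
As $\tau-3\geq\tau/2$, we may apply \eqref{far} with $s=\tau$, both to $\rho$ and to $\rho-\wL(\cdot-\tau\e)$. Since $\langle x_2,\rho\rangle\leq2\pi$, we find that on $\Omega$
\begin{equation}\label{mirror}
|V|\leq\frac1{18},\qquad \Lip(V)\leq4\tau^{-3},\qquad |V-u_L(\cdot+2\tau\e)|\leq\varepsilon .
\end{equation}

\step{Step 3. The support.}
By \eqref{split}, particles move in the moving frame with velocity
\begin{equation}\label{relative}
U:=-\nabla^\perp\G\varrho+V-\dot\tau\e=-u_L-K_+[f]+V-\dot\tau\e .
\end{equation}
On the strip $-3\leq x_1\leq-2$ we have $|u_L|\leq1/4$ by \eqref{exterior}. There, for small $\eta$, \eqref{sup}, \eqref{speed}, \eqref{small}, and \eqref{mirror} give
\[
U_1\geq\frac{142}{143}-\frac14-C\eta-\frac1{18}>0 .
\]
A particle of $\supp\varrho(0)$ starts in $\{x_1\geq-2\}$, stays in $\Omega$, and moves to the right whenever it is in the strip. It therefore never leaves $\{x_1\geq-2\}$, and
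\begin{equation}\label{support}
\supp\varrho(t)\subset\{x_1\geq-2\}.
\end{equation}

\step{Step 4. The four terms in Proposition~\ref{coercive}.}
\emph{Mass and impulse.}
The mass $\langle1,f\rangle$ is conserved. Since $V_2=0$ on $\{x_2=0\}$, \eqref{mirror} gives $|V_2|\leq4\tau^{-3}x_2$ on $\Omega$. So $|\frac d{dt}\langle x_2,f\rangle|\lesssim\tau^{-3}$ by Lemma~\ref{evolution}. With \eqref{initial} and \eqref{integral}, this gives
\begin{equation}\label{est1}
|\langle1,f\rangle|+|\langle x_2,f\rangle|\lesssim\eta\varepsilon .
\end{equation}

\emph{The functional.}
By \eqref{expansion}, \eqref{initial}, and the positivity of $\G$, we have $F[\varrho(0)]-F[\wL]\leq2\eta^2\varepsilon^2$. Lemma~\ref{evolution}, Proposition~\ref{variation}, and \eqref{mirror} give $|\frac d{dt}F[\varrho]|=|N_V[\varrho]|\lesssim\varepsilon\tau^{-3}$. Hence, by \eqref{integral},
\begin{equation}\label{est2}
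F[\varrho(t)]-F[\wL]\leq C\eta^2\varepsilon^2 .
\end{equation}

\emph{Orthogonality.}
By \eqref{transport}, $\dot p=\langle\varrho,U\cdot\nabla\phi\rangle$. Since $\e=\nabla^\perp x_2$, \eqref{ode} and \eqref{relative} give
\[
U=\nabla^\perp(x_2-\G\varrho)+\bigl(V-\alpha(\tau)\e\bigr)-\eta^{-1}p\,\e .
\]
Using $\nabla^\perp a\cdot\nabla\phi=-\nabla^\perp\phi\cdot\nabla a$ with $a=x_2-\G\varrho$, we obtain
\[
\dot p+\eta^{-1}\langle\varrho,\partial_1\phi\rangle\,p=-N_{\nabla^\perp\phi}[\varrho]+\bigl\langle\varrho,(V-\alpha(\tau)\e)\cdot\nabla\phi\bigr\rangle .
\]
The first term on the right is $O(\varepsilon)$ by Proposition~\ref{variation}, which applies because $\partial_1\phi=0$ on $\{x_2=0\}$. The second is $O(\varepsilon+\tau^{-3})$ by \eqref{mirror} and Lemma~\ref{alpha}, because $\phi$ vanishes outside $B_2$. By \eqref{moments}, $\langle\varrho,\partial_1\phi\rangle\geq\pi-C\varepsilon\geq1$ for small $\eta$. Duhamel's formula, \eqref{initial}, and \eqref{integral} now give
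\begin{equation}\label{est3}
|\langle\phi,f(t)\rangle|=|p(t)|\leq|p(0)|+C\int_0^te^{-(t-s)/\eta}\bigl(\varepsilon+\tau(s)^{-3}\bigr)\,ds\lesssim\eta\varepsilon .
\end{equation}

\step{Step 5. Conclusion.}
For small $\eta$, \eqref{boot} and \eqref{small} give $\|f\|_X+[f]\leq\sigma$. Proposition~\ref{coercive} and \eqref{est1}--\eqref{est3} then yield $\|f(t)\|_X\leq C\eta\varepsilon$. Fix $\eta$ so small that all the preceding requirements hold and $C\eta\leq1/2$.

We have shown that \eqref{boot} on $[0,T]$ implies $\|f(t)\|_X\leq\varepsilon/2$ and \eqref{support} on $[0,T]$. These stronger bounds hold at $t=0$. Both $\|f(t)\|_X$ and $\inf\{x_1:x\in\supp\varrho(t)\}$ are continuous in $t$, so \eqref{boot} holds for every finite $T\leq T_*$. Then \eqref{speed} forces $T_*<\infty$, and $\tau(T_*)=\tau_*$. Assertions (i), (ii), and (iii) are \eqref{boot}, \eqref{support}, and \eqref{speed}. Integrating \eqref{speed} gives
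\[
\frac{142}{143}\,T_*\leq d-\tau_*\leq\frac{144}{143}\,T_*,
\]
which is the asserted bound on $T_*$. \qed

\begin{remark}[Weaker hypotheses]\label{extensions}
(a) The size of the initial perturbation was used only through \eqref{initial}. The theorem therefore holds for perturbations of size $\eta\varepsilon$ such that $\int g_L(x-d\e)\rho_0(x)\,dx\leq\eta^2\varepsilon^2$. This is \cite[Cor.~2]{Min}.

(b) Let $\Lambda:=A+\|\wL\|_{L^\infty}$. The condition $\varepsilon\leq c_0\Lambda^{-1/2}$ was used only to obtain $\varepsilon\leq\eta^2$ and \eqref{small}. Split the integral defining $[f]$ at $|x-y|=\varepsilon/\Lambda$ and $|x-y|=1$, and use the $L^\infty$, $L^2$, and $L^1$ norms of $f$ in the three regions. This gives $[f]\lesssim\varepsilon+\varepsilon\sqrt{\log(\Lambda/\varepsilon)}$. Hence it suffices to assume $\varepsilon\leq c_0(1+\log\Lambda)^{-1/2}$.
\end{remark}

\end{document}
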